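\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\KR}{\mathtt{KR}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Kc}{K^{\mathrm{col}}}
\newcommand{\Ki}{K^{\mathrm{ind}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

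\title{Uniform-in-time convergence rates for signed particle approximation of the hard-sphere Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deviational Monte Carlo methods use positive and negative particles to represent the difference between a solution of the Boltzmann equation and a known reference flow. Unless opposite signs cancel, the number of particles grows exponentially in time. We prove that cancellation inside spatial cells removes this growth. The setting is the nonlinear hard-sphere equation in a three-dimensional container with diffusely reflecting walls, at any fixed Knudsen number. The reference can be any linearly stable approximate solution with Gaussian tails, no vacuum and a small residual $\delta$. With particles of weight $\delta/N$ and $N$ at least of the order of the number of cells, the expected population is $O(N)$ for all times. The error is proportional to $\delta$, with explicit rates and constants independent of time. For solutions of bounded variation in space we obtain the optimal rate $\delta N^{-1/6}$ in the Kantorovich--Rubinstein norm. The estimates extend to steady flows and time averages. The stability hypothesis is verified for gases driven by small variations of the wall temperature and velocity.
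\end{abstract}

\noindent\textbf{Keywords.} Monte Carlo methods, Boltzmann equation, signed particles, variance reduction, diffuse reflection, uniform-in-time estimates

\smallskip
\noindent\textbf{MSC codes.} 65C05, 65C35, 35Q20, 76P05, 65M15

\section{Introduction}

Rarefied gas flows are usually computed with the particle methods of Bird \cite{bird} and Nanbu \cite{nanbu}. The noise of these methods does not decrease with the strength of the flow. To resolve a flow of relative amplitude $\delta$ one needs of order $\delta^{-2}$ samples, which is prohibitive for the slow flows found in small devices.

Deviational methods \cite{BH05,HH07,W08,RHW} simulate only the difference between the solution and a reference state. This difference changes sign, so the particles carry signs. A collision with the reference then replaces one particle by up to three, and the population grows exponentially even when the signal decays. This is the \emph{sign problem}. In practice it is treated by letting contributions of opposite sign cancel within each spatial cell. Accurate simulations have been reported with about ten particles per cell \cite{RHW}, but we know of no proof that the population remains bounded or that the gain in variance survives for long times.

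Borghi and Pareschi \cite{BP} recently proved that Nanbu's method attains the rate of independent sampling in the Kantorovich--Rubinstein norm. Their result concerns space homogeneous models with a constant collision rate, and its constant grows exponentially in time. They name physical collision kernels, space dependence and signed particles as open directions. Here we treat these three together, in the presence of walls, and obtain estimates that are uniform in time. Uniformity matters because these methods are mostly run to a steady state and then averaged over a long interval.

\subsection{The Boltzmann equation and the signed particle method}\label{sec:method}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outward normal $n$. For $t\in[0,T)$, with $T\le\infty$, we consider
\begin{equation}\label{eq:boltz}
\begin{cases}
(\partial_t+v\cdot\nabla_x)f=Q(f,f):=Q^+(f,f)-\nu[f]f, & x\in\Omega,\\
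f=\cR f:=W_x(v)\int_{v_*\cdot n>0}f(t,x,v_*)\,v_*\cdot n\dd v_*, & x\in\partial\Omega,\ v\cdot n<0,
\end{cases}
\end{equation}
with $f(0)=f_0$. The wall law $W\geq0$ satisfies $\int_{v\cdot n<0}W_x|v\cdot n|\dd v=1$. For signed measures $\alpha,\alpha'$ on $\R^3$ we set $\nu[\alpha](v)=\int|v-v_*|\alpha(\mathrm dv_*)$ and
\[
\langle\phi,Q^+(\alpha,\alpha')\rangle=\iint|v-v_*|\int_{\mathbb S^2}\phi\Big(\frac{v+v_*}2+\frac{|v-v_*|}2\sigma\Big)\frac{\mathrm d\sigma}{4\pi}\,\alpha(\mathrm dv)\alpha'(\mathrm dv_*).
\]
The Knudsen number is arbitrary and has been absorbed in the size of $\Omega$.

Let $F(t,x,v)$ be a known reference flow, solving \eqref{eq:boltz} up to residuals $r$ and $r_w$:
\[
(\partial_t+v\cdot\nabla_x)F=Q(F,F)-r,\qquad F=\cR F-r_w .
\]
Put $\nu_F=\nu[F]$ and $Ku=2Q^+(F,u)-F\nu[u]$. The deviation $g=f-F$ solves
\begin{equation}\label{eq:dev}
(\partial_t+v\cdot\nabla_x+\nu_F)g=Kg+Q(g,g)+r,\qquad g=\cR g+r_w,
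\end{equation}
with $g_0=f_0-F(0)$. We assume that $g_0,r,r_w$ have size $\delta$, and we collect the residuals in the measure $\mathfrak r=r\dd x\dd v+r_w|v\cdot n|\dd S\dd v$. The operator $K$ has a kernel in velocity, $Ku(v')=\int k(t,x;v',v)u(\mathrm dv)$.

The method approximates $g$ by particles $(X^i,V^i)$ with signs $s^i=\pm1$,
\[
\mu_t=w\sum_i s^i\delta_{(X^i_t,V^i_t)},\qquad w=\delta/N .
\]
Dirac masses always carry a subscript, which distinguishes them from the amplitude $\delta$. The number of particles is random, and $N$ only fixes their weight. We partition $\overline\Omega$ into cells $\cc$ of size $h$ and write $\Pi$ for the cell average, $\Pi u(x,\mathrm dv)=|\cc|^{-1}u(\cc\times\mathrm dv)$ for $x\in\cc$. The nominal number of particles per cell is
\[
N_c=Nh^3\ge1 .
\]
We also fix a Gaussian $\gamma(v)=e^{-10a|v|^2}$, with $a>0$ as in Assumption \ref{asm}, and let $\chi$ be the probability density on $\Omega\times\R^3$ proportional to $\gamma$.

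Cancellation is specified by a splitting $K=\Kc+\Ki$. The \emph{collective} part $\Kc$ is summed over the particles of a cell before it is sampled, so opposite contributions cancel. The \emph{individual} part $\Ki$ is sampled particle by particle. We allow two choices.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\Kc=K$. This is the principle of the low-variance deviational simulation Monte Carlo (LVDSMC) method \cite{HH07,W08,RHW}.
\item\label{S2} $\Kc=K^\square$, defined as follows. Divide $[-R,R]^3$ into cubes $V_1,V_2,\dots$ of side $\ell$ and centres $v_j$, and call $V_0$ the complement. The kernel of $K^\square$ is $k(t,x;v',v_j)\mathbf 1_{|v'-v_j|\ge\ell}$ for $v\in V_j$, $j\ge1$, and zero for $v\in V_0$.
\end{enumerate}
The numbers $R,\ell$ do not depend on $N,h,\delta$. Thus \ref{S2} needs only a fixed number of signed counts per cell. It introduces no velocity discretization error, because the remainder $\Ki$ is sampled exactly.

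The quadratic terms are regularized in two ways. In each cell they are damped by
\[
\theta_\cc=\min\{1,\Lambda\delta/m_\cc\},\qquad m_\cc=\frac w{|\cc|}\sum_{X^i\in\cc}e^{3a|V^i|^2},
\]
where $\Lambda$ is a large constant. Moreover, a velocity $v$ produced by two particles is replaced by $\sqrt{1-\eta^2}\,v+\eta Z$, where $\eta=1/(2N_c)$ and $Z$ has density proportional to $\gamma$. We denote by $J$ the action of this step on measures.

The method is given in Algorithm \ref{alg}. To \emph{sample} a signed measure $G$ means to create particles of sign $\pm$ with intensity $G_\pm/w$ per unit time. The term $\langle1,\mu\rangle\chi$ vanishes on the exact solution and prevents the total mass from drifting.

\begin{algorithm}[t]
\caption{Signed particle Monte Carlo method, in continuous time}\label{alg}
Draw particles of sign $\pm$ from independent Poisson measures of intensities $(g_0)_\pm/w$. Then run the following simultaneously.
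\begin{enumerate}[itemsep=0pt]
\item Move each particle along a straight line. When it hits the wall at $x$, redraw its velocity from $W_x(v)|v\cdot n|\dd v$ and keep its sign.
\item Delete each particle at rate $q=\nu_F+\theta_\cc\,\nu[\Pi\mu]$, evaluated at its state.
\item Sample $\Kc\Pi\mu-\langle1,\mu\rangle\chi$.
\item For each particle $i$, sample $ws^i\Ki\Pi\delta_{(X^i,V^i)}$.
\item For each ordered pair $i\ne j$ in a cell $\cc$, sample $(\theta_\cc w/|\cc|)^2s^is^j\,\mathbf 1_\cc\,JQ^+(\delta_{V^i},\delta_{V^j})$.
\item Sample the residual $\mathfrak r$.
\end{enumerate}
\end{algorithm}

The deterministic counterpart of the algorithm is the \emph{cell scheme}
\begin{equation}\label{eq:cell}
(\partial_t+v\cdot\nabla_x+\nu_F)g^h=K_hg^h+Q_h(g^h)+r,\qquad g^h=\cR g^h+r_w,\qquad g^h_0=g_0,
\end{equation}
where
\[
K_hu=K\Pi u-\langle1,u\rangle\chi,\qquad Q_h(u)=JQ^+(\Pi u,\Pi u)-\nu[\Pi u]u .
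\]
By convention, $h=0$ means that $\Pi$ and $J$ are the identity.

\subsection{Contribution of the paper}

We measure errors in the Kantorovich--Rubinstein norm
\[
\|u\|_\KR=\sup\{\langle\phi,u\rangle:\ \|\phi\|_{\mathrm{Lip}}\le1,\ |\phi(x,v)|\le1+|v|\}.
\]
On differences of probability measures it is equivalent to the Wasserstein-1 distance. Suppose that $F$ is linearly stable and that $\delta$ and $h$ are small. We prove the following, with constants independent of $t,T,N,h,\delta$.
\begin{itemize}
\item (Theorem \ref{t:mc}) The expected number of particles is $O(N)$ at all times, and
\[
\sup_t\E\|\mu_t-g^h_t\|_\KR\lesssim\delta\big(N^{-1/6}+\delta N_c^{-1/2}\big).
\]
The rate $N^{-1/6}$ is that of independent samples in the six-dimensional phase space. For a single observable it becomes $N^{-1/2}$.
\item (Theorem \ref{t:cell}, Corollary \ref{c:full}) The cell scheme converges uniformly in time, at rate $\delta h^{1/4}+\delta^2/N_c$ without any regularity of the data. If $g$ has bounded variation in space, a suitable choice of $h$ gives the optimal bound
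\[
\sup_t\E\|\mu_t-g_t\|_\KR\lesssim\delta N^{-1/6}.
\]
\item (Theorem \ref{t:steady}) The method computes steady flows. The statistical error of an average over a time $t$ is of order $\delta(Nt)^{-1/2}$, in addition to the cell errors above.
\end{itemize}
In particular, a given \emph{relative} accuracy is reached with a number of particles that depends neither on the amplitude of the flow nor on the length of the run.

The mechanism is the following. New particles are created mainly in proportion to finitely many signed counts per cell. Each count consists of a signal and a noise. The signal is controlled by the stability of the kinetic equation. The same stability damps the noise, so the noise is only of the order of the \emph{square root} of the recent number of events. The creation rate $\mathcal N$ therefore satisfies an inequality of the form
\[
\mathcal N\le C\,\mathrm{signal}+C\sqrt{h^{-3}\mathcal N}+\tfrac12\mathcal N ,
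\]
which bounds it without Gr\"onwall's lemma. To handle the nonlinearity, we apply this argument to the particles on which the algorithm disagrees with an ideal Poisson system. These form a signed particle system of their own.

The deviation must be small, but the reference need not be close to equilibrium. The constants are not uniform in the Knudsen number. The two regularizations of the quadratic terms are used in the proof, and we make no claim about the nonlinear algorithm without them.

\subsection{Literature review}

For positive particles and space dependent problems, convergence on finite time intervals goes back to Babovsky and Illner \cite{BI} and Wagner \cite{W92}. Rates for spatially mollified collisions were obtained by Graham and M\'el\'eard \cite{GM}. Estimates uniform in time are known for the space homogeneous Kac process \cite{MM,Hey}. For steady states with walls, the closest result we know is that of Caprino, Pulvirenti and Wagner \cite{CPW}, which concerns a regularized equation at sufficiently large mean free path.

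Deviational methods for the Boltzmann equation were introduced by Baker and Hadjiconstantinou \cite{BH05,BH08}. Homolle and Hadjiconstantinou \cite{HH07} proposed to obtain cancellation from the integral kernel of $K$. Wagner \cite{W08} formulated nonlinear versions as Markov jump processes and derived their limiting equations. The importance of enforcing mass conservation was demonstrated in \cite{RHW}. Related ideas appear in moment guided methods \cite{DDP} and in negative particle methods for plasmas \cite{YC}. Annihilation is also used in quantum Monte Carlo \cite{SBF} and for the Wigner equation, where \cite{HSZ} gives error bounds that depend on the final time. We are not aware of an earlier convergence rate for a signed particle approximation of \eqref{eq:boltz}.

Our proofs use several known tools. The comparison with independent particles and the separation of statistical and discretization errors follow \cite{FM,BP}, although our coupling is in total variation. The dyadic bound on the transport norm is as in \cite{FG}. The passage between integral and pointwise bounds by iterating Duhamel's formula is due to Vidav \cite{Vid} and, with walls, to Guo \cite{Guo}; see also \cite{EGKM} and the enlargement method of \cite{GMM}. We also use velocity averaging \cite{GLPS} and the regularity of the gain operator \cite{Lions,Wen}. We prove the versions we need. The examples rely on results of \cite{BCMT,EGKM,CK}, which are stated where they are used.

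\subsection{Outline of the paper}

Section \ref{sec:results} contains the assumptions, examples and main theorems. Section \ref{sec:prel} collects estimates on collisions and transport. In Section \ref{sec:stab} we show that the cell scheme inherits the stability of the reference. The Monte Carlo error is studied in Section \ref{sec:mc} and the discretization error in Section \ref{sec:det}. Section \ref{sec:end} lists some open questions.

\section{Main results}\label{sec:results}

\subsection{Assumptions and examples}

For a function or signed measure $u$, on $\R^3$ or on $\overline\Omega\times\R^3$, we write
\[
\|u\|_\beta=\int e^{\beta|v|^2}\dd|u|,\qquad |u|_\infty=\operatorname*{ess\,sup}|u|/\gamma .
\]
All equations are understood in the mild sense recalled in Section \ref{sec:prel}. Let $S(t,s)$ be the solution operator of the linearized problem $(\partial_t+v\cdot\nabla_x+\nu_F)u=Ku$, $u=\cR u$.

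\begin{assumption}\label{asm}
The functions $F$ and $W$ are Borel, and there are $a>0$ and $C_0\ge1$ such that the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Everywhere, $0\le F,W\le C_0e^{-12a|v|^2}$ and $\int F\dd v\ge1/C_0$.
\item\label{A2} If $|u|\le\gamma$ and $\langle1,u\rangle=0$, then $\|S(t,s)u\|_a\le C_0e^{-(t-s)/C_0}$ for $0\le s\le t<T$.
\item\label{A3} $|g_0|,|r|,|r_w|\le C_0\delta\gamma$, and $\langle1,F(t)\rangle=\langle1,f_0\rangle$ for all $t$.
\item\label{A4} The cells are Borel sets of diameter at most $h$ and volume at least $h^3/C_0$.
\end{enumerate}
\end{assumption}

Condition \ref{A2} concerns only the continuous linearized equation. No stability of the numerical method is assumed, and neither convexity of $\Omega$ nor smoothness of $F$ is needed. The assumption covers the following situations.

\begin{enumerate}[label=E\arabic*)]
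\item\label{E1} \emph{Slow flows driven by the walls}, with $T=\infty$. Take $F=M:=(2\pi)^{-3/2}e^{-|v|^2/2}$, $a=1/30$ and
\[
W_x(v)=\frac1{2\pi\vartheta(x)^2}\exp\Big(-\frac{|v-u_w(x)|^2}{2\vartheta(x)}\Big),\qquad u_w\cdot n=0,\quad|\vartheta-1|+|u_w|\le\delta .
\]
Let $|f_0-M|\le\delta e^{-|v|^2/3}$ and $\langle 1,f_0-M\rangle=0$. For small $\delta$, conditions \ref{A1}--\ref{A3} hold with $C_0$ depending only on $\Omega$ (Section \ref{sec:example}). This includes heat conduction, thermal creep and shear driven flows.
\item \emph{Flows of any amplitude on a finite interval.} If $T<\infty$, then \ref{A2} follows from \ref{A1} with a larger constant depending on $T$, because $K$ is bounded (Lemmas \ref{l:coll} and \ref{l:transport}).
\item \emph{Stable flows of any amplitude}, with $T=\infty$. The reference may be the output of another solver, which the particles correct, or a known flow whose response to a change of the data is sought. Here \ref{A2} is a hypothesis on the flow.
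\end{enumerate}

In all statements below, Assumption \ref{asm} is in force and either splitting \ref{S1} or \ref{S2} is used. Each statement holds for
\[
0<\delta\le\bar\delta,\qquad0<h\le\bar h,\qquad N_c=Nh^3\ge1 .
\]
The positive constants $\bar\delta,\bar h,\lambda,C,C_1$ and the parameters $R,\ell,\Lambda$ are fixed in the proofs and depend only on $\Omega,a,C_0$.

\subsection{Convergence of Monte Carlo approximations}

\begin{theorem}[Convergence of the signed particle method]\label{t:mc}
Algorithm \ref{alg} is well defined on $[0,T)$. Let $g^h$ be the solution of \eqref{eq:cell} given by Theorem \ref{t:cell}. For every $t\in[0,T)$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The expected number of particles is at most $CN$. So is the expected number of creations, deletions and wall hits in any time interval of length one.
\item $\E\|\mu_t-g^h_t\|_\KR\le C\delta\big(N^{-1/6}+\delta N_c^{-1/2}\big)$.
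\item For every Borel function $|\phi|\le e^{a|v|^2}$ and all disjoint Borel sets $A_1,\dots,A_m$ in phase space,
\[
\sum_{j=1}^m\E\big|\langle\phi\mathbf 1_{A_j},\mu_t-g^h_t\rangle\big|\le C\delta\Big(\sqrt{m/N}+\delta N_c^{-1/2}\Big).
\]
\end{enumerate}
\end{theorem}

Taking the sets $\cc\times\R^3$ in (iii) gives an $L^1(\Omega)$ error of order $\delta N_c^{-1/2}$ for the cell values of density, momentum, stress and energy flux. For a single observable, $N_c$ enters the relative error only through $\delta N_c^{-1/2}$. A few particles per cell therefore suffice for slow flows, in agreement with \cite{RHW}.

\begin{remark}[Cancellation is necessary]
Let $F=M$ and take instead $\Kc=0$. Since $K\delta_v$ has total mass $\nu_M(v)$, a particle creates others at rate at least $\nu_M(v)+2\|(K\delta_v)_-\|_0$. By formula \eqref{eq:carleman} below, $k(v',v)<0$ when $v'$ is collinear with $v$ and $|v'-v|>2$. Moreover, $k(v',v)\le-c|v|$ for $|v'|\le1$ and large $|v|$. By continuity, $\|(K\delta_v)_-\|_0\ge c(1+|v|)$. The deletion rate is at most $\nu_M+C\delta(1+|v|)$, so for small $\delta$ the expected population grows exponentially.
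\end{remark}

\subsection{Convergence of the cell scheme and full error analysis}

The discretization error is governed by
\[
\mathsf E_h(g)=\min\Big\{\delta h^{1/4},\ \sup_t\|g_t-\Pi g_t\|_{3a}\Big\}.
\]

\begin{theorem}[Convergence of the cell scheme]\label{t:cell}
Problems \eqref{eq:dev} and \eqref{eq:cell} have unique solutions on $[0,T)$ with $|g|,|g^h|\le C_1\delta\gamma$. They satisfy
\[
\sup_{t<T}\|g^h_t-g_t\|_{3a}\le C\big(\mathsf E_h(g)+\delta^2/N_c\big).
\]
\end{theorem}

By \ref{A4} and extension across $\partial\Omega$, we have $\|u-\Pi u\|_{3a}\le Ch\|\nabla_xu\|_{3a}$, where the gradient may be a measure. The triangle inequality then gives the total error.

\begin{corollary}[Full error analysis]\label{c:full}
The solution $f=F+g$ of \eqref{eq:boltz} satisfies
\[
\sup_{t<T}\E\|F_t+\mu_t-f_t\|_\KR\le C\delta\big(N^{-1/6}+\delta N_c^{-1/2}\big)+C\,\mathsf E_h(g).
\]
For $h=N^{-2/7}$ the right-hand side is at most $C\delta N^{-1/14}$. If $\sup_t\|\nabla_xg_t\|_{3a}\le L\delta$, it is at most $C(1+L)\delta N^{-1/6}$ whenever $N^{-2/9}\le h\le N^{-1/6}$.
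\end{corollary}

\begin{remark}[Optimality]
Suppose that $g_t\ge c\delta$ on a fixed ball of phase space. Given a signed measure with at most $m$ atoms, test with the distance to the union of the atoms and the complement of the ball. This shows that the measure is at distance at least $c'\delta m^{-1/6}$ from $g_t$. Hence no approximation of $g_t$ by $O(N)$ particles has a better rate than $\delta N^{-1/6}$.
\end{remark}

\subsection{Extension to steady flows}

\begin{theorem}[Steady flows and time averages]\label{t:steady}
Let $T=\infty$ and let $F,r,r_w$ be independent of time. Then \eqref{eq:dev} has a steady solution $g_\infty$ of zero mass with $|g_\infty|\le C_1\delta\gamma$. For all $t>0$ and $|\phi|\le e^{a|v|^2}$,
\begin{align*}
\E\|\mu_t-g_\infty\|_\KR&\le C\delta\big(e^{-\lambda t/2}+N^{-1/6}+\delta N_c^{-1/2}\big)+C\,\mathsf E_h(g_\infty),\\
\E\Big|\frac1t\int_t^{2t}\langle\phi,\mu_s-g_\infty\rangle\dd s\Big|&\le C\delta\big(e^{-\lambda t/2}+(Nt)^{-1/2}+\delta N_c^{-1/2}\big)+C\,\mathsf E_h(g_\infty).
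\end{align*}
In Example \ref{E1}, if $\Omega$ is uniformly convex, $u_w=0$ and $\|\vartheta-1\|_{C^1}\le\delta$, then $\mathsf E_h(g_\infty)\le C\delta h$.
\end{theorem}

For heat conduction in a uniformly convex container, the rate $\delta N^{-1/6}$ thus holds for all $t\ge C\log N$, with $h$ as in Corollary \ref{c:full} and no further hypothesis on the solution.

\section{Preliminaries and notation}\label{sec:prel}

Constants $C,c$ depend only on $\Omega,a,C_0$, and subscripts such as $C_\ve$ indicate a further dependence. We write $\jv=(1+|v|^2)^{1/2}$ and assume $h\le1$. By \ref{A1}, there is $\nu_0>0$ with $2\nu_0\jv\le\nu_F\le C\jv$. We use the Hilbert space $H=L^2(\R^3,e^{8a|v|^2}\mathrm dv)$, for which $\|u\|_{3a}\le C\|u\|_H$. The operator $\Pi$ is a contraction for $\|\cdot\|_\beta$ and $|\cdot|_\infty$.

In the first lemma, all norms are in velocity only and all bounds are uniform in $(t,x)$.

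\begin{lemma}[Collision estimates]\label{l:coll}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|Q^+(\alpha,\alpha')\|_{3a}\le C\|\alpha\|_{3a}\|\alpha'\|_{3a}$, and $Q^+(\gamma,\gamma)=\nu[\gamma]\gamma\le C\jv\gamma$.
\item There is a kernel $\kappa(v',v)\ge|k|$ whose operator $\cK$ is bounded for $\|\cdot\|_a$, $\|\cdot\|_{3a}$ and $|\cdot|_\infty$. For every $\ve>0$ we have $\kappa\le\kappa_\ve+C_\ve\gamma(v')\mathbf 1_{|v|\le C_\ve}$, where $\kappa_\ve\ge0$ has operator norm at most $\ve$ for these three norms.
\item Let $|G|\le\gamma$ and let $k_G(\cdot,v)$ denote $Q^+(G,\delta_v)$ or $G\nu[\delta_v]$. Then
\[
\|k_G(\cdot,v)\|_H+\|k_G(\cdot,v)\|_{4a}\le Ce^{4a|v|^2},\qquad\|\nabla_vk_G(\cdot,v)\|_{4a}\le Ce^{5a|v|^2}.
\]
The last inequality is a local Lipschitz bound in $v$.
\item The operator $J$ is bounded for $\|\cdot\|_{3a}$ and $\|\cdot\|_H$, uniformly in $\eta$, and $J(\jv\gamma)\le C\jv\gamma$. For $|G|\le\gamma$,
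\[
\|(J-I)Q^+(G,G)\|_{3a}\le C\eta,\qquad\|JQ^+(\delta_v,\delta_{v_*})\|_H^2\le C\eta^{-1}e^{8a(|v|^2+|v_*|^2)}.
\]
\item Given $\ve_0>0$, one can choose $R,\ell$ so that $\|(K-K^\square)\delta_v\|_{3a}\le\ve_0e^{3a|v|^2}$ for all $v$. The kernel of $K^\square$ is bounded in absolute value by $C_{\ve_0}\gamma(v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $m=|v+v_*|/2$ and $\rho=|v-v_*|/2$. Since $\sinh(y)/y\le e^y/(1+y)$,
\[
\|Q^+(\delta_v,\delta_{v_*})\|_\beta=2\rho\,e^{\beta(m^2+\rho^2)}\frac{\sinh(2\beta m\rho)}{2\beta m\rho}\le\frac{2\rho\,e^{-\beta(m-\rho)^2}}{1+2\beta m\rho}\,e^{\beta(|v|^2+|v_*|^2)}.
\]
The last fraction is bounded, as one sees by separating the cases $m\ge\rho/2$ and $m<\rho/2$. The second claim holds because $\gamma$ is a Maxwellian.

(b) We have $Q^+(\delta_v,\delta_{v_*})(v')=\pi^{-1}\delta_0\big((v'-v)\cdot(v'-v_*)\big)$. Write $v'=v+\rho\omega$ with $\rho>0$ and $|\omega|=1$. Integration in $v_*$ gives Carleman's formula
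\begin{equation}\label{eq:carleman}
Q^+(G,\delta_v)(v')=\frac1{\pi\rho}\,\mathsf RG(\omega,v'\cdot\omega),\qquad\mathsf RG(\omega,y)=\int_{v_*\cdot\omega=y}G\dd S .
\end{equation}
Note that $|v'|^2-|v|^2=(v'\cdot\omega)^2-(v\cdot\omega)^2$ and $\rho=v'\cdot\omega-v\cdot\omega$. Hence, if $|G|\le e^{-b|v|^2}$ and $0<\beta<b$, both kernels $k_G$ satisfy
\begin{equation}\label{eq:grad}
|k_G(v',v)|\,e^{\beta(|v'|^2-|v|^2)}\le\frac C\rho\exp\big(-c\,[\rho^2+(v\cdot\omega)^2+(v'\cdot\omega)^2]\big).
\end{equation}
The integral of the right-hand side in $v'$ is at most $C/\jv$, and its integral in $v$ is at most $C/\langle v'\rangle$. Define $\kappa(\cdot,v)=2Q^+(G,\delta_v)+G\nu[\delta_v]$ with $G=C_0e^{-12a|v|^2}$, and take $\beta=a,3a,10a$. This proves boundedness. For $\kappa_\ve$, take the restriction of $\kappa$ to the complement of $\{\rho\ge1/m,\ |v|\le m,\ |v'|\le m\}$ with $m$ large.

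(c) The first bound follows from \eqref{eq:grad} with $b=10a$ and $\beta=4a$. The second is immediate for $G\nu[\delta_v]$. For the gain term, let first $G$ be smooth and supported in $|v_*|\le j$. Differentiating \eqref{eq:carleman} gives
\[
|\nabla_vk_G|+|\nabla_{v'}k_G|\le\frac C{\rho^2}\Big(|\mathsf RG|+(\rho+|v'|)|\partial_y\mathsf RG|+|\partial_y\mathsf R(v_*G)|\Big)(\omega,v\cdot\omega+\rho),
\]
and $k_G$ vanishes unless $|v'|^2\le|v|^2+j^2$. Now integrate against $\mathrm dv'=\rho^2\dd\rho\dd\omega$, using the Cauchy--Schwarz inequality and Plancherel's identity $\|\partial_y\mathsf RG\|_{L^2(\mathbb S^2\times\R)}=C\|G\|_{L^2}$. We get
\[
\|\nabla_{v,v'}k_G(\cdot,v)\|_{4a}\le C(j+|v|)^Ce^{4a(|v|^2+j^2)}\|G\|_{L^2}.
\]
This extends to $G\in L^2$ by density. Decomposing a general $|G|\le\gamma$ over the shells $j-1\le|v_*|<j$ and summing, we obtain
\begin{equation}\label{eq:gradk}
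\|\nabla_{v,v'}Q^+(G,\delta_v)\|_{4a}\le Ce^{5a|v|^2}.
\end{equation}

(d) Boundedness for $\|\cdot\|_\beta$ with $\beta\le8a$, and on $H$, follows from $|\sqrt{1-\eta^2}\,v+\eta Z|^2\le|v|^2+|Z|^2$ and Minkowski's inequality. The kernel $J$ is reversible with respect to $\gamma$, which gives the pointwise bound. Differentiating in $\eta$ the image of a density $u$ under $v\mapsto\sqrt{1-\eta^2}\,v+\eta Z$ gives
\[
\|(J-I)u\|_{3a}\le C\eta(\|u\|_{4a}+\|\nabla u\|_{4a}).
\]
For $u=Q^+(G,G)$ the right-hand side is at most $C\eta$, by (c) and \eqref{eq:gradk}. Finally, the uniform probability on a sphere of radius $\rho$ gives mass at most $C\eta^2/\rho^2$ to any ball of radius $\eta$. Therefore $JQ^+(\delta_v,\delta_{v_*})\le C/(\eta|v-v_*|)$ pointwise. We multiply this by $\|JQ^+(\delta_v,\delta_{v_*})\|_{8a}\le C|v-v_*|e^{8a(|v|^2+|v_*|^2)}$.

(e) For $v\in V_0$ use (b), with $R$ large. For $v\in V_j$ with $j\geq 1$, the error is at most $C_R\ell$ by (c) and \eqref{eq:grad}. The pointwise bound follows from \eqref{eq:grad} with $\beta=10a$.
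\end{proof}

The \emph{free process} is the motion of a single particle in step 1 of Algorithm \ref{alg}. A \emph{flight} is the part of its path between two consecutive wall hits, or before the first one. Given a Borel rate $q(t,x,v)\ge\nu_0\jv$, let $T_q(t,s)$ be the evolution of measures under the free process killed at rate $q$. The mild solution of
\begin{equation}\label{eq:transport}
(\partial_t+v\cdot\nabla_x+q)u=\sigma,\qquad u=\cR u+\sigma_w,
\end{equation}
with datum $u_s$ is $u_t=T_q(t,s)u_s+\int_s^tT_q(t,\tau)\big(\sigma_\tau+\sigma_{w,\tau}|v\cdot n|\dd S\dd v\big)\dd\tau$.

\begin{lemma}[Transport estimates]\label{l:transport}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item From any initial state, the expected number of wall hits in a time $t$ is at most $C(1+t)$. For $0\le\beta\le3a$,
\[
\|T_q(t,s)u\|_\beta\le C(1+t-s)e^{-\nu_0(t-s)}\|u\|_\beta .
\]
\item If $|u_s|,|\sigma_w|\le\gamma$ and $|\sigma|\le\jv\gamma$, then $|u|\le C\gamma$.
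\item If $u_s=0$, $\sigma_w=0$ and $|\sigma|\le\varsigma(t,x)\gamma$, then for every $\ve>0$
\[
\sup_{t,x}\int|u|\dd v\le\ve\sup\varsigma+C_\ve\sup_t\int_\Omega\varsigma\dd x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the interior ball condition, a chord of $\Omega$ travelled with velocity $v$ takes a time at least $c|v\cdot n|/|v|^2$, where $n$ is the normal at either end. By \ref{A1}, there is thus $\tau_0>0$ such that each flight from the wall lasts at least $\tau_0$ with conditional probability at least $1/2$. This bounds the number of hits. Each new velocity has $\E e^{\beta|V|^2}\le C$, so $\E e^{\beta|V_t|^2}\le e^{\beta|v|^2}+C(1+t)$. Killing supplies the factor $e^{-\nu_0t}$.

(b), (c) By monotonicity we may take nonnegative data and $q=\nu_0\jv$. Let $u^0$ be the part of $u$ that has not been reflected yet. Let $j(t,y)$ and $j^0(t,y)$ be the outgoing fluxes of $u$ and $u^0$ at $y\in\partial\Omega$. Then $u\le u^0+C\gamma\sup j$ and
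\[
j(t,y)\le j^0(t,y)+C\int_{v\cdot n>0}|v|\gamma(v)e^{-\nu_0\tau}j(t-\tau,y')\dd v,
\]
where $y'=y-\tau v$ is the previous wall point and $j=0$ before time $s$. For a small fixed $\tau_1$, the velocities with $\tau<\tau_1$ contribute at most $\frac12\sup j$, by the chord estimate. For the others we use the variables $(\tau,y')$, for which $\mathrm dv=\tau^{-3}|v\cdot n(y')|\dd\tau\dd S(y')$. This gives
\[
\sup j\le2\sup j^0+C\sup_t\int_s^te^{-\nu_0(t-\tau)}\int_{\partial\Omega}j(\tau,y)\dd S\dd\tau .
\]
To justify the absorption, one first keeps only the paths with at most $m$ reflections and then lets $m\to\infty$. By (a), the last term is at most a constant times the sum of the initial mass and the largest mass injected per unit time.

In case (b), integration along lines gives $u^0\le C\gamma$, and the claim follows. In case (c), both $\int u^0\dd v$ and $j^0$ are bounded by
\[
\int_0^\infty\!\!\int e^{-\nu_0\tau}\jv\gamma\,\varsigma(t-\tau,x-\tau v)\dd v\dd\tau\le C\ve\sup\varsigma+C\ve^{-3}\sup_t\int\varsigma\dd x,
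\]
where $\varsigma$ is extended by zero and the integral is split at $\tau=\ve$.
\end{proof}

Let $C_*$ bound both the supremum and the integral over $t\geq0$ of the function $C(1+t)e^{-\nu_0t}$ in (a). We now fix
\begin{equation}\label{eq:eps0}
\ve_0=1/(4C_*)
\end{equation}
and choose $R,\ell$ by Lemma \ref{l:coll}(e).

\begin{lemma}[Pointwise bounds]\label{l:pointwise}
Let $u\ge0$, with $|u_t|_\infty$ locally bounded in time, and put $\varrho=\int u\dd v$. Suppose that $u$ is dominated by the solution of \eqref{eq:transport} with initial and wall data $A\gamma$ and source
\[
\sigma=A\jv\gamma+\cK\Pi u+C\gamma\,(\Pi\varrho+\|u\|_0).
\]
Then $\sup_t|u_t|_\infty\le C(A+\sup_t\|u_t\|_0)$. This includes the case $h=0$.
\end{lemma}

\begin{proof}
On a bounded time interval, let $X,Y,Z$ be the suprema of $|u|_\infty$, $\varrho$ and $\|u\|_0$. By Lemma \ref{l:coll}(b), $\sigma\le(A\jv+\ve X+\varsigma)\gamma$ with $\sup\varsigma\le C_\ve Y$ and $\int\varsigma\dd x\le C_\ve Z$. Lemma \ref{l:transport}(b), with a fixed small $\ve$, gives $X\le C(A+Y)$. Parts (b) and (c) together give
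\[
Y\le C(A+\ve X)+\ve'C_\ve Y+C_{\ve,\ve'}Z
\]
for all $\ve,\ve'>0$. Choose first $\ve$ and then $\ve'$ small.
\end{proof}

\begin{lemma}[Velocity averaging]\label{l:avg}
Let $I$ be a time interval of length at most one. Suppose that $|G|,|u|\le\gamma$ and $|(\partial_t+v\cdot\nabla_x)u|\le\jv\gamma$ on $I\times\Omega\times\R^3$. Then
\[
\int_I\Big(\|Q^+(G,\Pi u-u)\|_{3a}+\|G\nu[\Pi u-u]\|_{3a}\Big)\dd t\le Ch^{1/4}.
\]
\end{lemma}

\begin{proof}
Tile velocity space by cubes $V$ of side $l=h^{1/4}$ and centres $v_V$. By Lemma \ref{l:coll}(c), freezing $k_G(\cdot,v)$ at $v=v_V$ on each cube costs $Cl$. It remains to bound
\begin{equation}\label{eq:avg}
\sum_Ve^{4a|v_V|^2}\Big\|(\Pi-I)\int_Vu\dd v\Big\|_{L^1(I\times\Omega)}.
\end{equation}
Let $0\le\zeta(t,x)\le1$ be a $(C/l)$-Lipschitz cutoff that vanishes outside $I\times\Omega$ and equals one on $I\times\Omega$ except on a set of measure $Cl$. Replacing $u$ by $\zeta u$ in \eqref{eq:avg} costs another $Cl$.

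Let $\hat u(\tau,\xi,v)$ be the Fourier transform of $\zeta u$ in $(t,x)$. Since $\int_V(l^{-2}+|\tau+v\cdot\xi|^2)^{-1}\dd v\le Cl^3/|\xi|$, we have
\[
|\xi|\,\Big|\int_V\hat u\dd v\Big|^2\le Cl^3\int_V\big(l^{-2}+|\tau+v\cdot\xi|^2\big)|\hat u|^2\dd v .
\]
By Plancherel's identity, $\int_V\zeta u\dd v$ has norm at most $Cl^2e^{-9a|v_V|^2}$ in $L^2_t\dot H^{1/2}_x$. Condition \ref{A4} gives
\[
\|(\Pi-I)\varphi\|^2_{L^2(\Omega)}\le Ch\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^4}\dd x\dd y=Ch\|\varphi\|^2_{\dot H^{1/2}}.
\]
Summing over $V$ bounds \eqref{eq:avg} by $C(l+h^{1/2}/l)\le Ch^{1/4}$.
\end{proof}

\section{Stability of the cell scheme}\label{sec:stab}

\subsection{The linearized scheme}

Let $U_h(t,s)$ be the solution operator of $(\partial_t+v\cdot\nabla_x+\nu_F)u=K_hu$, $u=\cR u$, and write $T(t,s)=T_{\nu_F}(t,s)$. By the Duhamel series, $U_h$ has operator norm at most $Ce^{C(t-s)}$ for both $\|\cdot\|_a$ and $|\cdot|_\infty$. Particle noise consists of Dirac masses, so we need decay on measures, uniformly in $h$.

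\begin{proposition}\label{p:stab}
There are $\lambda,\bar h>0$ such that, for $0\le h\le\bar h$ and every signed measure $u$,
\[
\|U_h(t,s)u\|_a\le Ce^{-\lambda(t-s)}\|u\|_a .
\]
\end{proposition}

\begin{proof}
Let $\lambda=\frac14\min\{\nu_0,1/C_0\}$ and fix $s<t_1<T$. For $\lambda'\in\{\lambda,2\lambda\}$ define
\begin{gather*}
\tn\sigma=\int_s^{t_1}e^{\lambda'(t-s)}\|\sigma_t\|_a\dd t,\\
(\cT\sigma)_t=\int_s^tT(t,\tau)\sigma_\tau\dd\tau,\qquad(\cU\sigma)_t=\int_s^tU_0(t,\tau)\sigma_\tau\dd\tau .
\end{gather*}
The operators $\cT,K_0,K_h$ are bounded for $\tn\cdot$. No constant below depends on $s$ or $t_1$.

\emph{Step 1: bounded data.} Since $\langle1,Ku\rangle=\langle\nu_F,u\rangle$, the mass of $U_0(t,s)u$ equals $e^{-(t-s)}\langle1,u\rangle$. In particular $U_0=S$ on data of zero mass. Also $U_0(s+1,s)\chi=e^{-1}\chi+\chi_s$, where $\chi_s$ has zero mass and $|\chi_s|_\infty\le C$. With $m=\lfloor t-s\rfloor$, it follows that
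\[
U_0(t,s)\chi=\sum_{j=0}^{m-1}e^{-j}S(t,s+j+1)\chi_{s+j}+e^{-m}U_0(t,s+m)\chi .
\]
Writing $u=(u-\langle1,u\rangle\chi)+\langle1,u\rangle\chi$ and using \ref{A2}, we get
\begin{equation}\label{eq:bdd}
\|U_0(t,s)u\|_a\le Ce^{-2\lambda(t-s)}|u|_\infty .
\end{equation}

\emph{Step 2: smoothing.} Let $L,L'\in\{K_0,K_h\}$ and $\ve>0$. We claim that $L\cT L'\sigma=\sigma^\flat+\sigma^\sharp$ with
\begin{equation}\label{eq:smooth}
\tn{\sigma^\sharp}\le C\ve\tn\sigma,\qquad\int_s^{t_1}e^{\lambda'(t-s)}|\sigma^\flat_t|_\infty\dd t\le C_\ve\tn\sigma .
\end{equation}
By Lemma \ref{l:coll}(b), up to a term of norm $\ve\|\sigma_t\|_a$, the measure $L'\sigma_t$ is dominated by $\varrho_t(\mathrm dx)\gamma(v)\dd v$, where $\varrho_t$ has mass at most $C_\ve\|\sigma_t\|_a$.

Consider therefore the free process started from a point $x$ with velocity density proportional to $\gamma$. Given the past, the velocity of each flight has a density bounded by $C$. On the event that the flight in progress at time $\tau$ began before $\tau-\ve'$, the position has a density at most $C(1+\tau)(\ve')^{-3}$. This follows by summing over the flights and using Lemma \ref{l:transport}(a). If the flights begin at times $\tau_j$ with velocities $v^j$, the complementary event contributes at most
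\[
\E\sum_je^{a|v^j|^2}\int_{\tau_j}^{\tau_j+\ve'}e^{-(\nu_0-\lambda')\tau}\dd\tau\le C\ve'
\]
to the weighted norm. Choosing $\ve'$ small in terms of $\ve$, we find $\cT L'\sigma=u^1+u^2$ with $\tn{u^1}\le C\ve\tn\sigma$. The spatial marginal of $|u^2_t|$ has a density bounded by a number $m(t)$ with $\int e^{\lambda'(t-s)}m\dd t\le C_\ve\tn\sigma$. By Lemma \ref{l:coll}(b) again, $Lu^2_t$ is bounded by $C_\ve m(t)\gamma$, up to a term of norm $\ve\|u^2_t\|_a$. Since $\tn{u^2}\le C\tn\sigma$, this proves \eqref{eq:smooth}.

\emph{Step 3: the case $h=0$.} Take $\lambda'=2\lambda$. Let $\Theta<\infty$ be the supremum of $e^{2\lambda(t-\tau)}\|U_0(t,\tau)\|$ over $0\le\tau\le t\le t_1$, for the operator norm associated with $\|\cdot\|_a$. With $\sigma_t=T(t,s)u$, we have $\tn\sigma\le C\|u\|_a$ and
\[
U_0(\cdot,s)u=\sigma+\cT K_0\sigma+\cU(K_0\cT K_0\sigma).
\]
By \eqref{eq:bdd} and \eqref{eq:smooth}, $\Theta\le C_\ve+C\ve\Theta$. Hence $\Theta\le C$.

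\emph{Step 4: the case $h>0$.} Take $\lambda'=\lambda$, so that $\cU$ is bounded for $\tn\cdot$ by Step 3. Put $\Delta=K_h-K_0=K(\Pi-I)$ and $y=U_h(\cdot,s)u$. Then
\begin{equation}\label{eq:y}
y=U_0(\cdot,s)u+\cU\Delta y .
\end{equation}
Let $|G|\le\gamma$ and $m\in\mathbb N$. Lemma \ref{l:avg} on $[\tau,\tau+m]$ and Step 3 afterwards give
\[
\int_\tau^{t_1}e^{\lambda(t-\tau)}\|\Delta U_0(t,\tau)G\|_a\dd t\le C_mh^{1/4}+Ce^{-\lambda m}.
\]
Step 2 applies to each term of $\Delta\cU\Delta y=\Delta\cT\Delta y+\Delta\cT K_0\cU\Delta y$. Using the last display on the bounded part, we obtain
\[
\tn{(\cU\Delta)^3y}\le\big(C\ve+C_\ve(C_mh^{1/4}+e^{-\lambda m})\big)\tn y .
\]
Choose $\ve$, then $m$, then $\bar h$, so that the factor is at most $1/2$. Iterating \eqref{eq:y} three times gives $\tn y\le C\|u\|_a$. Inserting this in \eqref{eq:y} and using Step 3 gives the bound at each time.
\end{proof}

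\subsection{Verification of Example \ref{E1}}\label{sec:example}

Let $W^0=\sqrt{2\pi}M$. For small $\delta$ we have $|W-W^0|\le C\delta e^{-12a|v|^2}$ and $r_w=(W-W^0)/\sqrt{2\pi}$. This gives \ref{A1} and \ref{A3}.

For the wall law $W^0$ we use \cite[Theorem 1.2]{BCMT}; see also \cite{Guo,EGKM}. It states that solutions of the linearized hard-sphere equation with diffuse reflection and zero mass satisfy
\[
\|u_t\|_{L^2(M^{-1})}\le Ce^{-ct}\|u_0\|_{L^2(M^{-1})}.
\]
Since $a<1/4<10a$, this implies \ref{A2} for $W^0$. By Proposition \ref{p:stab}, there is a time $t_*$ at which the corresponding operator $U_0(t_*,0)$ has norm at most $1/4$.

Now replace $W^0$ by $W$ one wall hit at a time. By Lemma \ref{l:transport}(a), this changes $T(t,0)$ by at most $C\delta$ in operator norm for $t\le t_*$. By the Duhamel series, the same holds for $U_0(t_*,0)$, whose norm is then at most $1/2$ for small $\delta$. Iteration gives exponential decay. Since $S=U_0$ on data of zero mass, \ref{A2} holds for $W$.

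\subsection{The nonlinear scheme}

\begin{lemma}\label{l:exist}
For $0\le h\le\bar h$ and small $\delta$, problem \eqref{eq:cell} has a unique solution with $|g^h|\le C_1\delta\gamma$. For $h=0$ it has zero mass and is the unique solution $g$ of \eqref{eq:dev} in this class.
\end{lemma}

\begin{proof}
Consider $(\partial_t+v\cdot\nabla_x+\nu_F)u=K_hu+\sigma$, with $|\sigma|\le A\jv\gamma$ and initial and wall data bounded by $A\gamma$. Proposition \ref{p:stab} gives $\sup_t\|u_t\|_a\le CA$, and Lemma \ref{l:pointwise} then gives $|u|\le CA\gamma$. By Lemma \ref{l:coll}(a) and (d),
\[
|Q_h(u)-Q_h(u')|\le C(|u|_\infty+|u'|_\infty)\,|u-u'|_\infty\,\jv\gamma .
\]
The contraction principle therefore applies in the ball $\sup_t|u_t|_\infty\le C_1\delta$, with $C_1$ large and $\delta$ small.

By \ref{A3}, $\langle1,g_0\rangle=0$ and $\langle1,\mathfrak r\rangle=-\frac{\mathrm d}{\mathrm dt}\langle1,F\rangle=0$. The mass $m$ of a solution thus satisfies $m'=-m$ for \eqref{eq:cell} with $h=0$, and $m'=0$ for \eqref{eq:dev}. In both cases it vanishes, so the two problems coincide.
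\end{proof}

\section{Error analysis of the signed particle method}\label{sec:mc}

\subsection{The signed particle system}

We describe the state of the algorithm by the pair $\bm\mu=(\mu^+,\mu^-)$ of weighted empirical measures of the positive and the negative particles. Then $\mu=\mu^+-\mu^-$, and the norm of a pair is the sum of the two norms. Particles of sign $\pm$ are created with intensity $B^\pm(\bm\mu)/w$, where $B^\pm=B_1^\pm+B_2^\pm+\mathfrak r_\pm$ and
\begin{align*}
B_1^\pm(\bm\mu)&=\big(\Kc\Pi\mu-\langle1,\mu\rangle\chi\big)_\pm+\sum_{s=\pm1}\int\big(s\,k^{\mathrm{ind}}(\cdot,v)\big)_\pm\,\Pi\mu^s(x,\mathrm dv),\\
B_2^\pm(\bm\mu)&=\theta_\cc^2\sum_{ss'=\pm1}JQ^+(\Pi\mu^s,\Pi\mu^{s'}).
\end{align*}
Here $k^{\mathrm{ind}}$ is the kernel of $\Ki$. In particular,
\begin{equation}\label{eq:signed}
B^+(\bm\mu)-B^-(\bm\mu)=K_h\mu+\theta_\cc^2JQ^+(\Pi\mu,\Pi\mu)+\mathfrak r .
\end{equation}
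The constant $\Lambda$ is fixed after Lemma \ref{l:p}. Thanks to the factor $\theta_\cc$, for small $\delta$ we have
\begin{equation}\label{eq:growth}
\nu_0\jv\le q\le C\jv,\qquad\|B(\bm\mu)\|_{3a}\le C(\delta+\|\bm\mu\|_{3a}).
\end{equation}
Stop the process at the $m$-th creation and apply Lemma \ref{l:transport}(a) and Gr\"onwall's lemma. Letting $m\to\infty$ shows that there is no explosion and that $\E\|\bm\mu_t\|_{3a}$ is locally bounded in time.

The next lemma will be applied to two different systems. By a \emph{signed system} we mean a random finite family of particles of weight $w$ and fixed signs, which follow the free process with wall velocities drawn independently of the past. Particles are deleted at predictable rates between $\nu_0$ and $C\jv$. They are created with a predictable intensity measure $b_t/w$, both signs counted. Creations and deletions occur one at a time. The \emph{drift} is $w$ times the signed creation intensity minus $w$ times the signed deletion intensity.

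\begin{lemma}[Noise estimate]\label{l:noise}
Consider a signed system with signed empirical measure $u_t$, unsigned empirical measure $\mathsf u_t$, and drift $K_hu_t-\nu_Fu_t+e_t$. Suppose that
\[
\mathcal A=\E\|\mathsf u_0\|_{3a}+\sup_{t\le t_1}\E\|b_t\|_{3a}<\infty .
\]
Then on $[0,t_1]$ we have $\E\|\mathsf u_t\|_{3a}\le C_*\mathcal A$, and the expected number of events in a unit of time is at most $C\mathcal A/w$. Moreover,
\[
u_t=U_h(t,0)u_0+\int_0^tU_h(t,s)e_s\dd s+\xi_t,
\]
where, for every Borel $\phi$ with values in a separable Hilbert space and $|\phi|\le e^{a|v|^2}$,
\begin{equation}\label{eq:noise}
\big|\E\,\langle\phi,\xi_t\rangle\cdot\langle\phi,\xi_{t'}\rangle\big|\le Cw\mathcal A\,e^{-\lambda|t-t'|}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows by applying the proof of Lemma \ref{l:transport}(a) to each particle from its creation. Next, give each event the weight $e^{2a|v|^2}$, where $v$ is the velocity created, deleted or emitted from the wall. In a unit of time, the expected total weight is at most $C\mathcal A/w$. For creations this is the definition of $\mathcal A$. For deletions it follows from the first bound. For wall hits it holds because each particle present or created in the interval makes a bounded expected number of them.

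Fix $t$ and put $\psi_s(z)=\langle\phi,U_h(t,s)\delta_z\rangle$. By Proposition \ref{p:stab}, $|\psi_s|\le Ce^{-\lambda(t-s)}e^{a|v|^2}$. If $z_\tau$ is the free process started from $z$ at time $s$, Duhamel's formula reads
\[
\psi_s(z)=\E\Big[e^{-\int_s^t\nu_F}\phi(z_t)+\int_s^te^{-\int_s^\tau\nu_F}(K_h^*\psi_\tau)(z_\tau)\dd\tau\Big].
\]
Along a flight, $\psi$ is therefore absolutely continuous with derivative $\nu_F\psi-K_h^*\psi$. At a wall hit, its left limit is the mean of $\psi$ over the new velocity. These facts require no smoothness of $\phi$ or $F$.

Summing over the particles, the derivative along flights cancels the part $K_hu-\nu_Fu$ of the drift. It follows that
\[
\mathcal M^t_s=\langle\psi_s,u_s\rangle-\langle\psi_0,u_0\rangle-\int_0^s\langle\psi_\tau,e_\tau\rangle\dd\tau,\qquad s\le t,
\]
is the compensated sum of the jumps due to creations, deletions and wall hits. The first two kinds have size $w|\psi|$. A wall jump is conditionally centred, and its conditional variance is at most $w^2$ times the mean of $|\psi|^2$ over the new velocity. Adding the contributions of unit intervals, we find that $\mathcal M^t$ is a martingale with
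\[
\E|\mathcal M^t_s|^2\le Cw\mathcal A\,e^{-2\lambda(t-s)}.
\]
Finally $\langle\phi,\xi_t\rangle=\mathcal M^t_t$, and $\E\,\mathcal M^t_t\cdot\mathcal M^{t'}_{t'}=\E\,\mathcal M^t_t\cdot\mathcal M^{t'}_t$ for $t\le t'$. The Cauchy--Schwarz inequality gives \eqref{eq:noise}.
\end{proof}

\subsection{The Poisson particle system}

The solution $g^h$ determines only the difference between the densities of positive and negative particles. We now construct the two densities.

\begin{lemma}\label{l:p}
Let $\bar q=\nu_F+\nu[\Pi g^h]$. For small $\delta$ there is a pair $\bm p=(p^+,p^-)$ with $0\le p^\pm\le C\delta\gamma$ and $p^+-p^-=g^h$ such that
\[
p^\pm_t=T_{\bar q}(t,0)(g_0)_\pm+\int_0^tT_{\bar q}(t,s)B^\pm(\bm p_s)\dd s,
\]
where $B^\pm$ is evaluated with $\theta_\cc=1$.
\end{lemma}

\begin{proof}
For small $\delta$ we have $\bar q\ge\nu_0\jv$. Freeze the first term of $B_1^\pm$ at its value for $g^h$, which is bounded by $C\delta\gamma$. The right-hand side is then monotone in $\bm p$, so its iterates $\bm p_m$, started from zero, increase.

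Suppose that $|\bm p_j|_\infty\le C_2\delta$ for $j\le m$, with $C_2^2\delta\le1$. The quadratic terms are then bounded by $C\delta\jv\gamma$. Lemma \ref{l:coll}(e) gives
\[
\sup_t\|\bm p_{j+1}\|_{3a}\le C\delta+C_*\ve_0\sup_t\|\bm p_j\|_{3a},\qquad j\le m,
\]
so $\sup_t\|\bm p_{m+1}\|_{3a}\le C\delta$. Since $\bm p_m\le\bm p_{m+1}$ and $|k^{\mathrm{ind}}|\le\kappa+C\gamma(v')$, Lemma \ref{l:pointwise} applies to $p^+_{m+1}+p^-_{m+1}$. It gives $|\bm p_{m+1}|_\infty\le C\delta$ with $C$ independent of $C_2$. Taking $C_2=C$ closes the induction, and we let $\bm p$ be the limit.

Both $u=p^+-p^-$ and $u=g^h$ solve \eqref{eq:transport} with rate $\bar q$, data $g_0,r_w$ and source
\[
\Kc\Pi g^h-\langle1,g^h\rangle\chi+\Ki\Pi u+JQ^+(\Pi u,\Pi u)+r .
\]
Their distance $X$ in $\sup_t\|\cdot\|_{3a}$ satisfies $X\le C_*(\ve_0+C\delta)X$, so they are equal.
\end{proof}

We fix $\Lambda$ so that $\int e^{3a|v|^2}(p^++p^-)\dd v\le\Lambda\delta$. The damping factors of $\bm p$ are then indeed equal to one.

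The \emph{Poisson system} $\bar{\bm\mu}$ starts from the same particles as the algorithm. It creates particles with the deterministic intensities $B^\pm(\bm p_t)/w$ and deletes them at rate $\bar q$. Its particles do not interact. By the marking and mapping theorems \cite{LP}, $\bar{\bm\mu}_t/w$ is a Poisson measure of intensity $\bm p_t/w$.

In a cell $\cc$, the measure $\alpha=\Pi\bar{\bm\mu}_t$ on $\R^3\times\{\pm1\}$ is thus $\epsilon$ times a Poisson measure of intensity $\pi_\cc/\epsilon$, where
\[
\pi_\cc=\Pi\bm p_t\le C\delta\gamma,\qquad\epsilon=w/|\cc|\le C\delta/N_c .
\]
We use the variance formulas for Poisson sums and $U$-statistics \cite{LP}. For Hilbert-valued $\Phi$, and for Hilbert-valued symmetric $\Psi$ vanishing on the diagonal,
\begin{align}
\E|\langle\Phi,\alpha-\pi_\cc\rangle|^2&=\epsilon\langle|\Phi|^2,\pi_\cc\rangle,\label{eq:var1}\\
\E|\langle\Psi,\alpha^{\otimes2}-\pi_\cc^{\otimes2}\rangle|^2&=4\epsilon\int|\langle\Psi(z,\cdot),\pi_\cc\rangle|^2\pi_\cc(\mathrm dz)+2\epsilon^2\langle|\Psi|^2,\pi_\cc^{\otimes2}\rangle .\label{eq:var2}
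\end{align}

\begin{lemma}[Fluctuations of the Poisson system]\label{l:poisson}
Let $\bar\theta_\cc$ be the damping factor of $\bar{\bm\mu}_t$, and set, in the cell $\cc$,
\[
Y_\cc=\|\Pi\bar{\bm\mu}_t\|_{4a},\qquad\Xi_\cc=\sup_v\jv^{-3}\big|\bar\theta_\cc\nu[\Pi\bar\mu_t]-\nu[\Pi g^h_t]\big| ,
\]
where the norm is in velocity. Then $\E Y_\cc\le C\delta$ and $\operatorname{Var}Y_\cc+\E\,\Xi_\cc^2\le C\delta^2/N_c$. Moreover,
\[
\E\|B_1(\bar{\bm\mu}_t)-B_1(\bm p_t)\|_{3a}\le C\delta N_c^{-1/2},\qquad\E\|B_2(\bar{\bm\mu}_t)-B_2(\bm p_t)\|_{3a}\le C\delta^2N_c^{-1/2}.
\]
\end{lemma}

\begin{proof}
If $|\Phi|\le Ce^{4a|v|^2}$, the right-hand side of \eqref{eq:var1} is at most $C\delta^2/N_c$. This gives the bound on $\operatorname{Var}Y_\cc$. Since $1-\bar\theta_\cc\le|\langle e^{3a|v|^2},\alpha-\pi_\cc\rangle|/(\Lambda\delta)$, it also gives $\E(1-\bar\theta_\cc)^2\le C/N_c$.

For $\Xi_\cc$, let $\Phi(v_*,s)$ be the function $v\mapsto s\jv^{-3}|v-v_*|$. Its norm in the Sobolev space $H^2(\R^3)\subset L^\infty$ is at most $C\langle v_*\rangle$. The bound follows from \eqref{eq:var1} and the estimate on $1-\bar\theta_\cc$.

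For $B_1$, note that $|y_+-y'_+|+|y_--y'_-|=|y-y'|$ for real $y,y'$. At fixed $x$, apply \eqref{eq:var1} in $H$ to the kernels of $\Kc$ and to $(sk^{\mathrm{ind}})_\pm$, using Lemma \ref{l:coll}(c) and (e). Then integrate in $x$. The total mass has variance at most $Cw\delta\le C\delta^2/N_c$.

For $B_2$, apply \eqref{eq:var2} in $H$ to $\Psi=\mathbf 1_{ss'=\pm1}JQ^+(\delta_v,\delta_{v_*})$, which vanishes for $v=v_*$. By Lemma \ref{l:coll}(c) and (d), the right-hand side is at most
\[
C\epsilon\delta^3+C\epsilon^2\delta^2/\eta\le C\delta^4/N_c .
\]
The factor $\bar\theta_\cc^2$ adds at most $C\delta^2\,\E(1-\bar\theta_\cc)$ to the expected error.
\end{proof}

\subsection{Coupling and proof of Theorem \ref{t:mc}}

We couple the two systems so that they share as many events as possible. A \emph{common} particle of sign $\pm$ is created in both with intensity $\min\{B^\pm(\bm\mu),B^\pm(\bm p)\}/w$. The excess intensity of either system creates \emph{unmatched} particles in that system alone. A common particle has the same wall velocities in both systems and is deleted from both at rate $\min\{q,\bar q\}$. At rate $|q-\bar q|$ it is deleted only from the system with the larger rate, and the remaining copy becomes unmatched. Unmatched particles follow the rules of their own system. Each system then has the correct law.

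Let $D_t$ be the unsigned empirical measure of the unmatched particles, with weight $w$, and let $d_t=\mu_t-\bar\mu_t$.

\begin{proposition}[Coupling estimate]\label{p:coupling}
$\sup_{t<T}\E\|D_t\|_{3a}\le C\delta N_c^{-1/2}$.
\end{proposition}

\begin{proof}
Reverse the signs of the unmatched particles of $\bar{\bm\mu}$. The unmatched particles then form a signed system, initially empty, with signed empirical measure $d_t$. Its creation intensity satisfies
\begin{equation}\label{eq:b}
\|b_t\|_{3a}\le\|B(\bm\mu)-B(\bm p)\|_{3a}+\|(q-\bar q)\bar{\bm\mu}\|_{3a}.
\end{equation}
By \eqref{eq:signed}, its drift is $K_hd-\nu_Fd+e$, with $e=K_h(\bar\mu-g^h)+e'$ and
\begin{equation}\label{eq:eprime}
e'=\theta_\cc^2JQ^+(\Pi\mu,\Pi\mu)-JQ^+(\Pi g^h,\Pi g^h)-(q-\nu_F)d-(q-\bar q)\bar\mu .
\end{equation}
Fix $t_1<T$ and let $\mathcal A=\sup_{t\le t_1}\E\|b_t\|_{3a}$, which is finite. Lemma \ref{l:noise} gives $\E\|D_t\|_{3a}\le C_*\mathcal A$.

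\emph{Step 1: nonlinear terms.} Let $D_\cc$ be the velocity norm $\|\Pi D_t\|_{3a}$ in the cell $\cc$, so that $\sum_\cc|\cc|D_\cc=\|D_t\|_{3a}$. The map $\Pi\bm\mu\mapsto\theta_\cc\Pi\bm\mu$ is the radial retraction onto a ball of radius $\Lambda\delta$, which is $2$-Lipschitz in any normed space. In the cell $\cc$ we therefore have
\[
\|\theta_\cc\Pi\bm\mu-\bar\theta_\cc\Pi\bar{\bm\mu}\|_{3a}\le C\min\{D_\cc,\delta\}.
\]
By Lemma \ref{l:coll}(a), this gives $\|B_2(\bm\mu)-B_2(\bar{\bm\mu})\|_{3a}\le C\delta\|D\|_{3a}$. It also gives $|q-\bar q|\le C\jv^3(\min\{D_\cc,\delta\}+\Xi_\cc)$. Consequently,
\begin{align*}
\|(q-\bar q)\bar{\bm\mu}\|_{3a}&\le C\sum_\cc|\cc|\big(\min\{D_\cc,\delta\}+\Xi_\cc\big)Y_\cc\\
&\le C\sum_\cc|\cc|\big(D_\cc\,\E Y_\cc+\delta|Y_\cc-\E Y_\cc|+\Xi_\cc Y_\cc\big).
\end{align*}
This step uses no independence between $D$ and $\bar{\bm\mu}$. Finally, $\|(q-\nu_F)d\|_a\le C\delta\|D\|_{3a}$. With Lemma \ref{l:poisson}, we conclude that
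\begin{equation}\label{eq:nonlin}
\E\Big[\|B_2(\bm\mu)-B_2(\bm p)\|_{3a}+\|(q-\bar q)\bar{\bm\mu}\|_{3a}+\|e'\|_a\Big]\le C\delta\mathcal A+C\delta^2N_c^{-1/2}.
\end{equation}
Since $B_1^+-B_1^-=K_h$ on the signed measure, Lemma \ref{l:poisson} also gives
\begin{equation}\label{eq:e}
\E\|e\|_a\le C\delta\mathcal A+C\delta N_c^{-1/2}.
\end{equation}

\emph{Step 2: creations are controlled by signed counts.} For a signed measure $u$ define
\[
[u]=\sum_\cc\sum_{j\ge0}|u(\cc\times V_j)| .
\]
This sum has at most $Ch^{-3}$ terms. We have $\|K^\square\Pi d\|_{3a}+|\langle1,d\rangle|\le C[d]$. For either splitting, Lemma \ref{l:coll}(e) yields
\[
\|B_1(\bm\mu)-B_1(\bar{\bm\mu})\|_{3a}\le C[d]+\ve_0\|D\|_{3a}.
\]
Combining this with \eqref{eq:b}, \eqref{eq:nonlin} and Lemma \ref{l:poisson}, we obtain
\begin{equation}\label{eq:A}
\mathcal A\le C\sup_{t\le t_1}\E[d_t]+(C_*\ve_0+C\delta)\mathcal A+C\delta N_c^{-1/2}.
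\end{equation}

\emph{Step 3: signed counts are controlled by the square root of creations.} Apply Lemma \ref{l:noise} with $\phi$ the vector of the indicator functions of the sets $\cc\times V_j$. These sets form a partition, so $|\phi|=1$ and
\[
\sum_{\cc,j}\E|\xi_t(\cc\times V_j)|^2\le Cw\mathcal A .
\]
By the Cauchy--Schwarz inequality, $\E[\xi_t]\le C(h^{-3}w\mathcal A)^{1/2}=C(\delta\mathcal A/N_c)^{1/2}$. The remaining part of $d_t$ is bounded by Proposition \ref{p:stab} and \eqref{eq:e}. Hence
\[
\E[d_t]\le C\delta\mathcal A+C\delta N_c^{-1/2}+C(\delta\mathcal A/N_c)^{1/2}.
\]
Insert this in \eqref{eq:A}. By \eqref{eq:eps0}, for small $\delta$ we get
\[
\mathcal A\le\tfrac12\mathcal A+C\delta N_c^{-1/2}+C(\delta\mathcal A/N_c)^{1/2}.
\]
Since $N_c\ge1$, it follows that $\mathcal A\le C\delta N_c^{-1/2}$, independently of $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mc}]
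By Proposition \ref{p:coupling}, $\E\|\bm\mu_t\|_{3a}\le\|\bm p_t\|_{3a}+\E\|D_t\|_{3a}\le C\delta$. By \eqref{eq:growth}, Lemma \ref{l:noise} then applies to the algorithm itself with $\mathcal A\le C\delta$. Since $\delta/w=N$, this proves (i).

By \eqref{eq:signed} and \eqref{eq:eprime}, the drift of $\mu$ is
\[
K_h\mu-\nu_F\mu+\mathfrak r+Q_h(g^h)+e'-\nu[\Pi g^h](\bar\mu-g^h).
\]
Let $\xi$ now denote the noise of the algorithm. Subtracting Duhamel's formula for \eqref{eq:cell}, we find
\begin{equation}\label{eq:decomp}
\mu_t-g^h_t=\xi_t+\xi'_t+\xi''_t+\rho_t,
\end{equation}
where
\begin{gather*}
\xi'_t=U_h(t,0)(\mu_0-g_0),\qquad\rho_t=\int_0^tU_h(t,s)e'_s\dd s,\\
\xi''_t=-\int_0^tU_h(t,s)\big(\nu[\Pi g^h_s](\bar\mu_s-g^h_s)\big)\dd s .
\end{gather*}
Let $\phi$ be Hilbert-valued with $|\phi|\le e^{a|v|^2}$. Tested against $\phi$, the terms $\xi'$ and $\xi''$ are centred Poisson sums of deterministic functions, integrated in time in the second case. We bound them by the Poisson variance formula, Minkowski's inequality and Proposition \ref{p:stab}. We bound $\rho$ by \eqref{eq:nonlin} and the final estimate in the proof of Proposition \ref{p:coupling}. This gives
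\begin{equation}\label{eq:pieces}
\begin{aligned}
\E|\langle\phi,\xi_t\rangle|^2&\le C\delta^2/N,&\E|\langle\phi,\xi'_t\rangle|^2&\le Ce^{-2\lambda t}\delta^2/N,\\
\E|\langle\phi,\xi''_t\rangle|^2&\le C\delta^4/N,&\E\|\rho_t\|_a&\le C\delta^2N_c^{-1/2}.
\end{aligned}
\end{equation}
Applying \eqref{eq:pieces} to the vector $(\phi\mathbf 1_{A_j})_{j\le m}$ and using the Cauchy--Schwarz inequality proves (iii).

For (ii), let $\mathcal D_l$ be the family of dyadic cubes $A\subset\R^6$ of side $2^{-l}$ that meet $\overline\Omega\times\R^3$, and let $v_A$ be the velocity at the centre of $A$. Approximating a Lipschitz function by step functions on successive grids gives, for every $L\ge0$,
\[
\|u\|_\KR\le C2^{-L}\|u\|_0+C\sum_{l=0}^L2^{-l}\sum_{A\in\mathcal D_l}\langle v_A\rangle|u(A)| .
\]
Put $m_A=\inf_Ae^{a|v|^2}$. Then $\sum_{A\in\mathcal D_l}\langle v_A\rangle^2m_A^{-2}\le C2^{6l}$. Applying \eqref{eq:pieces} to $\phi=(m_A\mathbf 1_A)_{A\in\mathcal D_l}$, we obtain
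\[
\sum_{A\in\mathcal D_l}\langle v_A\rangle\,\E|(\mu_t-g^h_t)(A)|\le C2^{3l}\delta N^{-1/2}+C\delta^2N_c^{-1/2}.
\]
Since $\E\|\mu_t-g^h_t\|_0\le C\delta$, it follows that
\[
\E\|\mu_t-g^h_t\|_\KR\le C\delta\big(2^{-L}+2^{2L}N^{-1/2}+\delta N_c^{-1/2}\big).
\]
Choosing $2^L$ comparable to $N^{1/6}$ proves (ii).
\end{proof}

\section{Error analysis of the cell scheme}\label{sec:det}

\begin{lemma}[Comparison]\label{l:compare}
Let $g'$ be a solution of \eqref{eq:dev} of zero mass with $|g'|\le C_1\delta\gamma$, whose initial datum $g'_0$ may differ from $g_0$. For small $\delta$,
\[
\|g^h_t-g'_t\|_{3a}\le C\varpi(t),\qquad\varpi(t)=e^{-\lambda t/2}\|g_0-g'_0\|_{3a}+\mathsf E_h(g')+\delta^2/N_c .
\]
For $h=0$ the last two terms of $\varpi$ are absent.
\end{lemma}

\begin{proof}
The difference $u=g^h-g'$ satisfies $u=\cR u$ at the wall and
\begin{equation}\label{eq:diff}
(\partial_t+v\cdot\nabla_x+\nu_F)u=K_hu-\nu[\Pi g^h]u+\sigma^1+\sigma^2,
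\end{equation}
where
\begin{align*}
\sigma^1&=JQ^+\big(\Pi(g^h+g'),\Pi u\big)-\nu[\Pi u]g',\\
\sigma^2&=K(\Pi g'-g')+Q^+(\Pi g'+g',\Pi g'-g')-g'\nu[\Pi g'-g']+(J-I)Q^+(\Pi g',\Pi g').
\end{align*}
By Lemma \ref{l:coll}, $\|\sigma^1\|_{3a}\le C\delta\|u\|_{3a}$, and the last term of $\sigma^2$ has norm at most $C\delta^2\eta$. The first three terms of $\sigma^2$ have norm at most $C\|\Pi g'-g'\|_{3a}$. By Lemma \ref{l:avg}, their integral over a unit of time is also at most $C\delta h^{1/4}$. Thus, on every interval $I$ of length at most one,
\[
\int_I\|\sigma^2\|_{3a}\dd t\le C\big(\mathsf E_h(g')+\delta^2/N_c\big).
\]
For $h=0$ we have $\sigma^2=0$.

We may assume $\varpi>0$. On a bounded interval, let $X$ and $Y$ be the suprema of $\|u_t\|_{3a}/\varpi(t)$ and $\|u_t\|_a/\varpi(t)$. Note that $\varpi(s)\le e^{\lambda(t-s)/2}\varpi(t)$ for $s\le t$. Solving \eqref{eq:diff} with $U_h$ and using $\|\nu[\Pi g^h]u\|_a\le C\delta\|u\|_{3a}$ gives
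\[
Y\le C+C\delta X .
\]
Next we solve \eqref{eq:diff} with $T_{\bar q}$, which absorbs the term $\nu[\Pi g^h]u$. Lemma \ref{l:coll}(b) gives $\|K_hu\|_{3a}\le\ve\|u\|_{3a}+C_\ve\|u\|_a$, so
\[
X\le C+C(\ve+\delta)X+C_\ve Y .
\]
Choosing first $\ve$ and then $\bar\delta$ small yields $X\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cell}]
Combine Lemma \ref{l:exist} with Lemma \ref{l:compare} for $g'=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:steady}]
Lemma \ref{l:compare} with $h=0$ and $g'_t=g_{t+\tau}$ gives $\|g_t-g_{t+\tau}\|_{3a}\le C\delta e^{-\lambda t/2}$ for all $\tau\ge0$. Hence $g_t$ converges to some $g_\infty$ of zero mass with $|g_\infty|\le C_1\delta\gamma$. The Gaussian bound allows us to pass to the limit in the mild formulation, so $g_\infty$ is a steady solution. Applying Lemma \ref{l:compare} to $g'=g_\infty$ gives
\[
\|g^h_t-g_\infty\|_{3a}\le C\big(\delta e^{-\lambda t/2}+\mathsf E_h(g_\infty)+\delta^2/N_c\big).
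\]
The first estimate now follows from Theorem \ref{t:mc}(ii). For the second, average \eqref{eq:decomp} over $[t,2t]$. By \eqref{eq:noise},
\[
\E\Big|\frac1t\int_t^{2t}\langle\phi,\xi_s\rangle\dd s\Big|^2\le\frac{C\delta^2}{Nt}.
\]
The other three terms are bounded by \eqref{eq:pieces}, since $N\ge N_c$.

Consider finally Example \ref{E1} with $\Omega$ uniformly convex and $u_w=0$. For small $\|\vartheta-1\|_\infty$, \cite[Theorem 1.1]{EGKM} provides a steady solution $M+g_s$ with $\langle1,g_s\rangle=0$ and $|g_s|\le C\|\vartheta-1\|_\infty e^{-|v|^2/3}$. Chen and Kim \cite[Theorem 3]{CK} prove that this solution satisfies
\[
\|M^{-1/2}\nabla_xg_s\|_{L^p(\Omega\times\R^3)}\le C_p\|\vartheta-1\|_{C^1}\qquad\text{for }p<3 .
\]
After enlarging $C_1$ and reducing $\bar\delta$ if necessary, Lemma \ref{l:compare} with $h=0$ and $g'=g_s$ shows that $g_s=g_\infty$. Taking $p=2$ and using $3a<1/4$, we get $\|\nabla_xg_\infty\|_{3a}\le C\delta$. Therefore $\mathsf E_h(g_\infty)\le C\delta h$.
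\end{proof}

\section{Outlook}\label{sec:end}

We have shown that the linear stability of a flow controls the population, the variance and the discretization error of a signed particle method for all times. The only cancellation required is that of finitely many signed counts in each cell.

Three questions remain open. The first is uniformity in the Knudsen number. It would presumably require a collision step that conserves mass, momentum and energy in each cell, together with an asymptotic preserving treatment of the relaxation.

The second concerns the term $\delta^2N_c^{-1/2}$, which comes from estimating the quadratic terms in total variation. We expect the error on smooth observables to be smaller, and the nonlinear method to converge with $N_c$ fixed when the regularizations are suitably relaxed.

The third is the long-time accuracy of the ordinary Nanbu and Bird methods in a container. The particles on which such a method disagrees with an independent system also form a signed system, so the idea behind Proposition \ref{p:coupling} may apply. One would need a substitute for the damping of crowded cells, and a coupling that keeps the positions of colliding particles.

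\end{document}
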